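# A short proof of the Adaloglou–Evans theorem on Lagrangian Klein bottles in $S^2\times S^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaloglou and Evans proved that if a Lagrangian Klein bottle in $S^2\times S^2$ is homologous mod 2 to one factor, then that factor has less than twice the area of the other. We give a short proof. After Luttinger surgery, a computation in mod 2 homology reduces the theorem to the wall-crossing formula and Taubes's inequality. No Maslov classes, pseudoholomorphic curves or classification theorems are used.

## 1. Introduction

Let $X=S^2\times S^2$, $\alpha=[S^2\times \mathrm{pt}]$ and $\beta=[\mathrm{pt}\times S^2]$. Let $\omega_\lambda$ be the product symplectic form for which $\alpha$ has area $1$ and $\beta$ has area $\lambda>0$.

**Theorem** (Adaloglou–Evans [AE]). *If $L\subset (X,\omega_\lambda)$ is an embedded Lagrangian Klein bottle with $[L]=\beta$ in $H_2(X;\mathbb Z/2)$, then $\lambda<2$.*

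### Previous work

Evans [E] showed that such Klein bottles exist for every $\lambda<2$. He conjectured the theorem and proved a special case by neck-stretching.

The only complete proof we know is that of [AE]. It performs Luttinger surgery [Lu] along $L$, in the form due to Nemirovski [N], to obtain a symplectic manifold $Y$. It then has three parts.

1. The surgery preserves $c_1\cdot[\omega]$. The classification theorem of Liu [Li] and Ohta–Ono [OO] is used to deduce that $Y$ is rational.
2. Maslov indices of surfaces with boundary on $L$ are computed mod 4, following Derdzinski–Januszkiewicz [DJ], and are compared with Chern numbers in $Y$. This identifies $Y$ as $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$.
3. Cycles representing $2\alpha$ and $\beta$ away from $L$ show that the exceptional class has area $1-\lambda/2$. By a theorem of Li–Liu [LL1] this class contains a symplectic sphere, so its area is positive.

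The theorems quoted in parts 1 and 3 rest on Taubes's construction of pseudoholomorphic curves from Seiberg–Witten solutions [T2].

More recently, Dai, Hao and Ning [DHN, §2] have studied in general how this surgery changes the intersection lattice. They quote [AE] for the case of $S^2\times S^2$. Their lattice lemmas offer another route to the divisibility statement in Step 3 below, which we prove directly.

### What is new

Our contribution is a simpler proof. We keep from [AE] the surgery and the idea of finding a class of area $1-\lambda/2$. However, we never identify $Y$, and we never represent that class by a sphere. Two observations make this possible.

* The cycles representing $2\alpha$ and $\beta$ both become homologous mod 2 to the new Klein bottle in $Y$. So $\alpha-\beta/2$ becomes an *integral* class. This replaces all the work with Maslov indices.
* The intersection numbers of this class already force its area to be positive, by the standard lemma in Section 2. This replaces the theorems of Liu, Ohta–Ono and Li–Liu.

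The lemma uses only basic facts about Seiberg–Witten invariants. These facts are among the ingredients of the theorems it replaces, and they do not depend on [T2].

**Conventions.** Homology has integer coefficients unless stated otherwise. On a closed symplectic 4-manifold we identify $H^2$ with $H_2$ and write $K=-c_1$ for the canonical class. Since $K$ reduces mod 2 to $w_2$, Wu's formula gives
$$A^2\equiv K\cdot A\pmod 2\qquad\text{for all }A\in H_2. \tag{1}$$

## 2. The analytic input

The following lemma is well known. For a Kähler surface it follows from Riemann–Roch and Serre duality.

**Lemma.** *Let $(Y,\omega)$ be a closed connected symplectic 4-manifold with $b_1=0$ and $b^+=1$. If $A\in H_2(Y)$ satisfies $A^2=K\cdot A$, then at least one of the classes $A$ and $K-A$ is zero or has positive area.*

*Proof.* Let $\mathfrak s_A$ be the canonical spin$^c$ structure twisted by $A$. Its conjugate is $\mathfrak s_{K-A}$. For both structures, the Seiberg–Witten moduli space has expected dimension $A^2-K\cdot A=0$.

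As $b^+=1$, there are two chambers, reached by perturbing the equations by a large multiple of $\omega$ of either sign. Write $SW_\pm(A)\in\mathbb Z/2$ for the two invariants of $\mathfrak s_A$, where $+$ denotes the chamber of Taubes's perturbation. We quote three facts; see [MS] for an account in the case $b^+=1$.

* *Wall crossing* [KM, LL2]: $SW_+(A)+SW_-(A)=1$.
* *Conjugation symmetry* [W]: $SW_-(A)=SW_+(K-A)$.
* *Taubes's inequality* [T1]: if $SW_+(B)\neq0$ for a class $B$, then $B=0$ or $\omega(B)>0$.

By the first two facts, one of $SW_+(A)$ and $SW_+(K-A)$ is nonzero. Now apply the third. ∎

Taubes's inequality is often stated for $b^+>1$. It is an estimate for solutions of the perturbed equations, obtained by integration by parts, and for $b^+=1$ it takes the form above.

## 3. Proof of the theorem

### Step 1. The surgery

By Weinstein's theorem, for some $r>0$ the Klein bottle has a neighbourhood
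$$U=\{(p_1,p_2,q_1,q_2)\in\mathbb R^3\times(\mathbb R/2\pi\mathbb Z):\ |p|<2r\}\,/\,\langle\tau\rangle,$$
$$\tau(p_1,p_2,q_1,q_2)=(p_1,-p_2,\,q_1+1,-q_2),$$
in which $L=\{p=0\}$ and $\omega_\lambda=\sum dp_i\wedge dq_i$.

For $p\ne0$ write $p=|p|(\cos\theta,\sin\theta)$, and set
$$F(p,q)=\bigl(p,\ q+\nabla_p(p_2\theta)\bigr)=\bigl(p,\ q_1-\sin^2\theta,\ q_2+\theta+\sin\theta\cos\theta\bigr).$$
This is well defined because $q_2$ is taken mod $2\pi$. It is symplectic because it locally translates $q$ by the gradient of a function of $p$. It commutes with $\tau$, which sends $\theta$ to $-\theta$. Hence $F$ is a symplectomorphism of $U\setminus L$.

Put $V=X\setminus L$, and let $(U',L')$ be a second copy of $(U,L)$. Form
$$Y=V\cup_F U'$$
by identifying $x\in U\setminus L\subset V$ with $F(x)\in U'\setminus L'$. Since $F$ preserves $|p|$, this amounts to cutting $X$ along $\{|p|=r\}$ and regluing the two pieces. Thus $Y$ is a closed connected manifold with $\chi(Y)=\chi(X)=4$. It carries a symplectic form $\omega$ that equals $\omega_\lambda$ on $Y\setminus L'=V$.

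### Step 2. Two cycles in the complement

By duality, $H_2(X,V)\cong H^2(L;\mathbb Z)\cong\mathbb Z/2$. This group is detected by mod 2 intersection with $L$ and is generated by the normal disc
$$\Delta=\{|p|\le r,\ q=0\}.$$
We have $\alpha\cdot L=1$ and $\beta\cdot L=0$. The exact sequence
$$H_2(V)\to H_2(X)\xrightarrow{\ \cdot L\ }\mathbb Z/2\to H_1(V)\to 0$$
therefore gives three facts:

* $H_1(V)=0$. Hence $H_1(Y)=0$, as loops in $Y$ can be pushed off $L'$.
* The class $\beta$ is represented by a cycle $Q$ in $V$.
* The class $\alpha$ is represented by a cycle $S+\Delta$, where $S$ is a chain in $V$.

Now slide $\Delta$ once around the $q_1$-direction. It sweeps out the solid cylinder
$$\{|p|\le r,\ 0\le q_1\le 1,\ q_2=0\},$$
whose two ends are identified by a reflection. Suitably oriented, this 3-chain has boundary $R-2\Delta$, where $R$ is its side $|p|=r$. Consequently
$$P=2S+R$$
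is a cycle in $V$ that represents $2\alpha$ in $X$.

We also write $P$ and $Q$ for the classes of these cycles in $H_2(Y)$. Their intersection numbers, Chern numbers and areas can be computed inside $V$, so they are the same in $Y$ as in $X$:
$$
\begin{gathered}
P^2=Q^2=0,\qquad P\cdot Q=2,\\
K\cdot P=-4,\qquad K\cdot Q=-2,\qquad \omega(P)=2,\qquad \omega(Q)=\lambda .
\end{gathered}\tag{2}
$$
Since $b_1(Y)=0$ and $\chi(Y)=4$, we have $b_2(Y)=2$. By (2), the classes $P,Q$ form a basis of $H_2(Y;\mathbb Q)$, and
$$b^+(Y)=1,\qquad K=-P-2Q. \tag{3}$$

### Step 3. The class $P-Q$ is divisible by 2 in $H_2(Y)$

Modulo 2, the cycle $P=2S+R$ is just $R$. This is the Klein bottle $\{|p|=r,\ q_2=0\}$, with coordinates $(q_1,\theta)\sim(q_1+1,-\theta)$. In $Y$ it lies inside $U'$, as $F(R)$. The bundle projection $U'\to L'$ maps it to $L'$ by
$$(q_1,\theta)\longmapsto(q_1-\sin^2\theta,\ \theta+\sin\theta\cos\theta).$$
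This is a homeomorphism, because $\theta+\sin\theta\cos\theta$ is strictly increasing and gains $2\pi$ over one period. Hence
$$P=[L']\quad\text{in }H_2(Y;\mathbb Z/2).$$

Next, $Q$ is homologous mod 2 to $L$ in $X$. So it vanishes in the first of the following groups, and by excision in all three:
$$H_2(X,U;\mathbb Z/2)\cong H_2(V,U\setminus L;\mathbb Z/2)\cong H_2(Y,U';\mathbb Z/2).$$
Its class in $H_2(Y;\mathbb Z/2)$ therefore comes from $H_2(U';\mathbb Z/2)=\{0,[L']\}$.

If that class were zero, we would have $Q=2C$ for some $C\in H_2(Y)$. Then (2) would give $C^2=0$ and $K\cdot C=-1$, contradicting (1). So $Q=[L']=P$ in $H_2(Y;\mathbb Z/2)$. In other words,
$$P-Q=2E\qquad\text{for some }E\in H_2(Y).$$

### Step 4. Conclusion

By (2), $E^2=K\cdot E=-1$. As $b_1(Y)=0$ and $b^+(Y)=1$, the Lemma applies to $E$. By (3), the class
$$K-E=-\tfrac32(P+Q)$$
has negative area. Also $E\ne0$, since $E^2=-1$. The Lemma therefore gives
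$$0<\omega(E)=1-\frac\lambda2,$$
that is, $\lambda<2$. ∎
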